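\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{slogan}[prop]{Slogan}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{observation}[prop]{Observation}
\newtheorem{construction}[prop]{Construction}
\newtheorem{recollection}[prop]{Recollection}
\newtheorem{remark}[prop]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\TT}{\mathbb{T}}
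\newcommand{\BT}{\mathsf{B}\mathbb{T}}
\newcommand{\BV}{\mathfrak{B}\mathcal{V}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Spaces}{\mathcal{S}}
\newcommand{\Sp}{\mathcal{S}\mathsf{p}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\fCat}{\mathsf{fCat}}
\newcommand{\Quiv}{\mathsf{Quiv}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Trail}{\mathsf{Trail}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\Bcyc}{\mathsf{Bar}^{\mathsf{cyc}}}
\newcommand{\cd}{\mathsf{cd}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Enriched factorization homology by extension from paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Ayala, Francis, Mazel-Gee, and Rozenblyum says that the factorization homology of an enriched $\infty$-category over the circle carries a circle action, and that for a spectral category it is topological Hochschild homology. We give a short proof. The main point is that an enriched $\infty$-category, which is a functor on labeled paths, extends uniquely to labeled directed graphs.
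\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Hochschild homology as an integral over the circle}

Let $\cC$ be an $\infty$-category enriched in a symmetric monoidal $\infty$-category $(\cV,\boxtimes)$. Mark finitely many points on an oriented circle, label them by objects $x_0,\ldots,x_n$ of $\cC$, and form
\[
\cC(x_0,x_1) \boxtimes \cdots \boxtimes \cC(x_{n-1},x_n) \boxtimes \cC(x_n,x_0)~.
\]
Erasing a point composes two adjacent factors, and doubling a point inserts an identity. The colimit over all such configurations is the \bit{factorization homology} $\int_{\Sone}\cC$ of \cite{AFMR}. The same products appear in the cyclic bar construction of a spectral category $\sC$, whose realization is its \bit{topological Hochschild homology} $\THH(\sC)$.

We prove the following. Parts (1) and (3) make up the main theorem of \cite{AFMR}, and part (2) is the step between them. The terms are defined in \S\ref{sec.recollections} and \S\ref{sec.spectral}.

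\begin{maintheorem}
\label{main}
Let $(\cV,\boxtimes)$ be a symmetric monoidal $\infty$-category with small colimits, for instance a $\otimes$-presentable one.
\begin{enumerate}
\item Factorization homology over the circle is a functor
\[
\int_{\Sone} \colon \fCat(\cV) \longrightarrow \Mod_\TT(\cV)
\]
from flagged $\cV$-enriched $\infty$-categories to objects of $\cV$ with an action of the circle group.
\item This functor inverts the enriched functors that are fully faithful and surjective.
\item If $\cV=\Sp$ and $\cC$ is presented by a spectral category $\sC$, then there is a canonical equivalence of $\TT$-module spectra
\[
\int_{\Sone}\cC ~\simeq~ \THH(\sC)~.
\]
\end{enumerate}
\end{maintheorem}

\subsection{From paths to cycles}

There are two difficulties. The first is that the coherences of an enriched $\infty$-category are specified for objects arranged along a line, and we need them for objects arranged around a circle. We resolve this as follows.

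\begin{slogan}
The value of an enriched $\infty$-category on a graph is the \bit{limit} of its values on the paths in that graph.
\end{slogan}

\noindent The limit is taken in the $\infty$-operad $\cV^\otimes$, relative to $\Fin_*$. Such a limit merely collects one hom-object for each edge into a tuple, so it always exists, and we tensor the entries together afterwards. The resulting extension to graphs is \emph{unique} (Proposition~\ref{prop.extension}). It therefore agrees with the diagram constructed in \cite{AFMR}, and for a strict category it agrees with the diagram that one writes down by hand. No further coherences have to be checked.

The second difficulty is that $\cC$ has a space of objects, whereas $\sC$ has a set of objects. For a ring spectrum $A$, these are $\mathsf{BGL}_1(A)$ and a point. The two cyclic bar constructions thus differ degreewise. Their realizations agree by a finality statement in which $\cV$ plays no role (Lemma~\ref{lem.final}).

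\subsection{Miscellaneous remarks}

\begin{remark}
In \cite{AFMR}, the diagram that defines $\int_{\Sone}\cC$ is built in four stages. The enriched hom functor is strictified by freely adjoining cocartesian morphisms, which is the subject of an appendix. The result is right Kan extended as a map of category-objects in $\Cat$. The labeled graphs are located in this extension as a full subcategory. Finally, the target is compared with $\cV^\otimes$ by way of correspondences of finite sets. Lemma~\ref{lem.paths} and Proposition~\ref{prop.extension} replace all four stages. The comparison with a spectral category is not written out separately in that paper; here it occupies \S\S\ref{sec.objects}--\ref{sec.spectral}. We do not treat the other results of \cite{AFMR}, on excision and cartesian enrichment.
\end{remark}

\begin{remark}
The closest other work is Berman's \cite{Berman}. He encodes an enriched category with a \emph{set} of objects as a symmetric monoidal functor on a category of graphs, and obtains the circle action from the functor $\Lambda\to\BT$, as we do. The case of one object is in \cite[\S III.2]{NS}. To reach his description from the definition in \cite{GH}, Berman uses the multicategory model of \cite{GH} and its symmetrization. Our argument needs neither, and it allows a space of objects.

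The statement of Theorem~\ref{main}(2) is not new. It appears in \cite[\S 1]{Hoyois}, independence of the set of objects is discussed in \cite[\S\S 1.7, 6]{Berman}, and a pictorial argument for Morita invariance is given in the introduction of \cite{AMR-trace}.
\end{remark}

\begin{remark}
The idea of passing from $\Delta$ to graphs by right Kan extension comes from \cite{AFR,AMR-circle,AFMR}. What we change is where the extension is taken: in $\cV^\otimes$ itself, one categorical level lower. Relative Kan extensions are used in a similar way in Lurie's theory of approximations to $\infty$-operads \cite[\S 2.3.3]{HA}. The reduction to inert morphisms in Lemma~\ref{lem.paths} is a familiar device, for which see \cite[\S 6]{CH}. Lemma~\ref{lem.final} is a variant of the contractibility of a \v{C}ech nerve.
\end{remark}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec.recollections} we fix definitions and recall two facts about the cyclic category. Neither fact involves enrichment.
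\item In \S\ref{sec.extension} we extend enriched $\infty$-categories from paths to graphs.
\item In \S\ref{sec.circle} we deduce Theorem~\ref{main}. The constructions of \cite{AFMR} enter only in \S\ref{sec.agreement}, where we check that they define the same object as ours.
\end{itemize}

\subsection{Notation and conventions}

\begin{enumerate}
\item We use the language of \cite{HTT,HA}. We write $\Spaces$ and $\Sp$ for the $\infty$-categories of spaces and spectra, and $\Mod_\TT(\cV):=\Fun(\BT,\cV)$.
\item A functor is \bit{final} if restriction along it preserves colimits. We write $u_!$ for left Kan extension along $u$. If $u$ is a left fibration, or if its target is an $\infty$-groupoid, then $u_!$ is computed by colimits over the fibers.
\item We write $p\colon\cV^\otimes\to\Fin_*$ for the cocartesian fibration that defines the symmetric monoidal structure. Its fiber over $I_+$ is $\cV^I$. For $\phi\colon p(w)\to p(v)$, we write $\hom_\phi(w,v)$ for the space of morphisms $w\to v$ over $\phi$.
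\item Over the subcategory $\Fin\subset\Fin_*$ of active maps, cocartesian transport to the terminal object gives a functor $\boxtimes\colon\cV^\otimes_{|\Fin}\to\cV$. It commutes with symmetric monoidal functors.
\end{enumerate}

\section{Recollections of quivers and enrichment}
\label{sec.recollections}

In this section, we describe the indexing categories and recall the definition of an enriched $\infty$-category.

\subsection{The category \texorpdfstring{$\cQ$}{Q}}

A \bit{quiver} $\Gamma$ is a finite directed graph, with vertex set $\Gamma^{(0)}$ and edge set $\Gamma^{(1)}$. We identify it with the free category that it generates. A morphism of this category is a \bit{walk}, that is, a possibly empty string of composable edges. Quivers and functors form an ordinary category $\Quiv$, which contains $\Delta$ as a full subcategory.

\begin{definition}
A functor $f\colon\Gamma'\to\Gamma$ is \bit{simple} if each edge of $\Gamma$ occurs at most once in total in the walks $f(e')$, for $e'\in\Gamma'^{(1)}$. The simple functors form a subcategory $\cQ\subset\Quiv$, which again contains $\Delta$ as a full subcategory. Define
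\[
E\colon\cQ^\op\longrightarrow\Fin_*~,\qquad E(\Gamma):=\Gamma^{(1)}_+~,
\]
where $E(f)$ sends an edge $e$ to $e'$ if $e$ occurs in $f(e')$, and to the basepoint if there is no such $e'$.
\end{definition}

On $\Delta^\op$, the functor $E$ is the simplicial circle $\Delta^1/\partial\Delta^1$. We regard an edge of $\Gamma$ as a morphism $e\colon[1]\to\Gamma$ in $\cQ$. Then $E(e)$ is the inert projection onto that edge.

\begin{notation}
For a space $X$, let $\cQ_X\to\cQ$ be the right fibration classified by $\Gamma\mapsto X^{\Gamma^{(0)}}$. Its objects are the \bit{labeled quivers} $(\Gamma,\lambda\colon\Gamma^{(0)}\to X)$. For a subcategory $\cA\subset\cQ$, put $\cA_X:=\cA\times_\cQ\cQ_X$. In particular, $\Delta_X$ is classified by the simplicial space $\cd(X)\colon[n]\mapsto X^{n+1}$.
\end{notation}

\subsection{The cyclic category}

Let $\chi[n]$ be the quiver obtained from $[n]$ by adjoining an edge $n\to0$. Connes' \bit{cyclic category} $\Lambda\subset\cQ$ has these objects, and its morphisms are the functors in which every edge of the target occurs exactly once. Thus $E$ carries $\Lambda^\op$ into $\Fin$. The standard functor $\chi\colon\Delta\to\Lambda$ extends $\alpha\colon[m]\to[n]$ by sending the new edge to the walk $\alpha(m)\to\cdots\to n\to0\to\cdots\to\alpha(0)$. It does not change vertex sets, so the pullback of $\Lambda_X$ along $\chi$ is $\Delta_X$.

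The first fact we need is the one that defines the circle action on $\THH$.

\begin{recollection}[{\cite[Appendix B]{NS}, \cite[\S 1]{Hoyois}}]
\label{rec.cyclic}
There is a functor $q\colon\Lambda^\op\to\BT$ whose fiber is the paracyclic category, and $\chi^\op$ lifts to a final functor from $\Delta^\op$ to this fiber. So for a cyclic object $Z\colon\Lambda^\op\to\cV$, the $\TT$-module $q_!Z$ has underlying object $\colim_{\Delta^\op}Z\chi^\op$. This is the geometric realization of $Z$ with its standard circle action.
\end{recollection}

The second fact translates the geometric indexing categories of \cite{AFMR} into combinatorics. That paper takes it from the same source.

\begin{recollection}[{\cite[\S\S 0.4--0.5]{AMR-circle}}]
\label{rec.dictionary}
Let $\cD$ be the $\infty$-category of compact solidly 1-framed disk-stratified spaces of \cite{AFR}. Let $\cD(\Sone)$ be the category of disk-refinements of the framed circle, on which $\TT$ acts by rotation. Passing to the directed graph of strata gives an equivalence $\cD\simeq\Quiv^\op$ under $\Delta^\op$, and an equivalence of spans
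\[
\bigl(\cD\longleftarrow\cD(\Sone)_{\mathsf{h}\TT}\longrightarrow\BT\bigr)
~\simeq~
\bigl(\Quiv^\op\longleftarrow\Lambda^\op\xrightarrow{~q~}\BT\bigr)~.
\]
\end{recollection}

\subsection{Flagged enriched \texorpdfstring{$\infty$}{infinity}-categories}

\begin{definition}
Let $\cA$ be $\Delta$ or $\cQ$. A functor $F\colon\cA_X^\op\to\cV^\otimes$ over $\Fin_*$ is \bit{edgewise} if the morphism
\[
F(\Gamma,\lambda)\longrightarrow F([1],\lambda e)
\]
is $p$-cocartesian for every $(\Gamma,\lambda)\in\cA_X$ and every edge $e$ of $\Gamma$. These functors span a full subcategory $\Alg(\cA_X,\cV)\subset\Fun_{/\Fin_*}(\cA_X^\op,\cV^\otimes)$.
\end{definition}

A morphism of $\cV^\otimes$ over an inert map is cocartesian exactly when each of its components is an equivalence. So a functor on $\Delta_X^\op$ is edgewise exactly when it preserves inert morphisms, and the next definition is the one used in \cite{GH,AFMR}.

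\begin{definition}
A \bit{flagged $\cV$-enriched $\infty$-category} with space of objects $X$ is an object $\cC\in\Alg(\Delta_X,\cV)$. We write $\cC(x,y)$ for its value on $([1],x,y)$. Let $\fCat(\cV)\to\Spaces$ be the cartesian fibration with these fibers. A morphism $(Y,\cB)\to(X,\cC)$ consists of maps $f\colon Y\to X$ and $\cB\to f^*\cC$. It is \bit{surjective} if $\pi_0f$ is surjective, and \bit{fully faithful} if $\cB\to f^*\cC$ is an equivalence.
\end{definition}

\begin{recollection}[{\cite[\S\S 5.3, 5.6]{GH}}]
\label{rec.completion}
For $\otimes$-presentable $\cV$, the $\cV$-enriched $\infty$-categories proper are the \bit{complete} objects of $\fCat(\cV)$. They form a reflective subcategory, and the unit $\cC\to\widehat{\cC}$ is fully faithful and surjective.
\end{recollection}

\section{Extension from paths to quivers}
\label{sec.extension}

In this section, we compute a limit over the paths in a quiver and then use it to extend enriched $\infty$-categories to $\cQ$. No colimits in $\cV$ are needed here.

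\subsection{Limits over paths}

A \bit{path} in $\Gamma$ is a simple functor $\sigma\colon[n]\to\Gamma$. Paths form the category $\Delta_{/\Gamma}:=\Delta\times_\cQ\cQ_{/\Gamma}$. The \bit{steps} of $\sigma$ are its restrictions $\sigma_i$ to $\{i-1<i\}$, for $1\leq i\leq n$. A \bit{trail} is a path each of whose steps is a single edge.

\begin{lemma}
\label{lem.paths}
Let $M\colon(\Delta_{/\Gamma})^\op\to\Spaces$ be a functor. Suppose that $M(\sigma)\to\prod_{i=1}^nM(\sigma_i)$ is an equivalence for every path $\sigma\colon[n]\to\Gamma$ with $n\geq0$. Then the projection
\[
\lim M\longrightarrow\prod_{e\in\Gamma^{(1)}}M(e)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Let $\Trail\subset\Delta_{/\Gamma}$ be the full subcategory of trails. A morphism between trails preserves the length of each step, so it is a translation $i\mapsto i+c$.

Given a path $\sigma\colon[n]\to\Gamma$, let $a(i)$ be the length of the walk $\sigma(0\to i)$. Let $\bar\sigma\colon[a(n)]\to\Gamma$ be the trail that spells out the walk $\sigma(0\to n)$. Then $a$ is a morphism $\sigma\to\bar\sigma$. If $b\colon\sigma\to\tau$ is any morphism to a trail, then $b(i)=a(i)+b(0)$, and $\tau$ spells out $\sigma(0\to n)$ between $b(0)$ and $b(n)$. So $b$ factors through $a$ by exactly one morphism $\bar\sigma\to\tau$, namely translation by $b(0)$. The inclusion of $\Trail$ therefore has a left adjoint. Hence it is final, and $M$ has the same limit as its restriction to $\Trail^\op$.

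The edges of $\Gamma$ span a discrete full subcategory of $\Trail$, and the morphisms from edges to a trail are precisely its steps. So the hypothesis says that the restriction of $M$ to $\Trail^\op$ is right Kan extended from the set of edges. Its limit is therefore $\prod_eM(e)$.
\end{proof}

\subsection{The unique extension}

\begin{observation}
\label{obs.products}
Let $v\in\cV^\otimes$ lie over $I_+$, and let $v\to v_i$ be morphisms over the inert projections $r_i\colon I_+\to\{i\}_+$. They are all $p$-cocartesian if and only if
\[
\hom_\phi(w,v)\longrightarrow\prod_{i\in I}\hom_{r_i\phi}(w,v_i)
\]
is an equivalence for every $w\in\cV^\otimes$ and every $\phi\colon p(w)\to I_+$. Indeed, the forward implication is an axiom for $\infty$-operads \cite[Definition 2.1.1.10]{HA}. For the converse, take $\phi=\id$: by the Yoneda lemma, the induced morphism $v\to(v_i)_{i\in I}$ in $\cV^I$ is an equivalence.
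\end{observation}

We use relative Kan extensions as in \cite[\S 4.3]{HTT}. A cone in $\cV^\otimes$ with vertex $v$ and legs $v\to D(j)$, lying over maps $\psi_j$, is a \bit{$p$-limit} if
\[
\hom_\phi(w,v)\longrightarrow\lim_j\hom_{\psi_j\phi}(w,D(j))
\]
is an equivalence for all $w$ and $\phi$. Now let $\cA_0\subset\cA$ be a full subcategory of an $\infty$-category over $\Fin_*$. By the dual of \cite[Proposition 4.3.2.15]{HTT}, restriction is an equivalence from the functors $\cA\to\cV^\otimes$ over $\Fin_*$ that are $p$-right Kan extended from $\cA_0$, to the functors $\cA_0\to\cV^\otimes$ over $\Fin_*$ for which the required $p$-limits exist.

\begin{prop}
\label{prop.extension}
For every space $X$ and every symmetric monoidal $\infty$-category $\cV$, restriction is an equivalence
\[
\Alg(\cQ_X,\cV)\xrightarrow{~\sim~}\Alg(\Delta_X,\cV)~.
\]
\end{prop}

\begin{proof}
Fix $\cC\in\Alg(\Delta_X,\cV)$. It suffices to show that $\cC$ has a $p$-right Kan extension to $\cQ_X^\op$, and that an extension of $\cC$ is a $p$-right Kan extension if and only if it is edgewise.

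Fix a labeled quiver $(\Gamma,\lambda)$. Because $\cQ_X\to\cQ$ is a right fibration, the diagram that computes the Kan extension there is
\[
D\colon(\Delta_{/\Gamma})^\op\longrightarrow\cV^\otimes~,\qquad D(\sigma):=\cC([n],\lambda\sigma)~.
\]
We must consider cones on $D$ that lift the cone formed by the maps $E(\sigma)\colon E(\Gamma)\to E([n])$.

Given $w\in\cV^\otimes$ and $\phi\colon p(w)\to E(\Gamma)$, put $M(\sigma):=\hom_{E(\sigma)\phi}(w,D(\sigma))$. Since $\cC$ is edgewise, Observation~\ref{obs.products} shows that $M$ satisfies the hypothesis of Lemma~\ref{lem.paths}. Thus
\begin{equation}
\label{eq.cones}
\lim_\sigma\hom_{E(\sigma)\phi}(w,D(\sigma))
\xrightarrow{~\sim~}
\prod_{e\in\Gamma^{(1)}}\hom_{E(e)\phi}(w,D(e))~.
\end{equation}
By \eqref{eq.cones} and Observation~\ref{obs.products}, a lifted cone with vertex $v$ is a $p$-limit if and only if its legs $v\to D(e)$ at the edges are $p$-cocartesian. This is the edgewise condition at $(\Gamma,\lambda)$.

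Such a cone exists. Let $v$ be the tuple $(D(e))_e\in\cV^{\Gamma^{(1)}}$. By \eqref{eq.cones} with $w=v$ and $\phi=\id$, the cocartesian morphisms $v\to D(e)$ extend to a lifted cone on $D$.
\end{proof}

\begin{notation}
\label{not.bar}
We write $\overline{\cC}\in\Alg(\cQ_X,\cV)$ for the extension of $\cC$. Restriction is natural for maps of spaces $f\colon Y\to X$ and for symmetric monoidal functors $\gamma\colon\cV\to\cW$. So its inverse is natural as well: $\overline{f^*\cC}\simeq f^*\overline{\cC}$ and $\overline{\gamma\cC}\simeq\gamma\overline{\cC}$.
\end{notation}

\section{Enriched factorization homology over the circle}
\label{sec.circle}

In this section, we prove Theorem~\ref{main}. From now on, $\cV$ has small colimits.

\subsection{The circle action}

\begin{construction}
\label{con.main}
Let $\cC\in\fCat(\cV)$ have space of objects $X$. Since $E$ carries $\Lambda^\op$ into $\Fin$, we can form the composite
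\[
T_\cC\colon\Lambda_X^\op\xrightarrow{~\overline{\cC}~}\cV^\otimes_{|\Fin}\xrightarrow{~\boxtimes~}\cV~.
\]
Let $\pi\colon\Lambda_X^\op\to\Lambda^\op$ be the projection, which is a left fibration. The \bit{cyclic bar construction} of $\cC$ is the cyclic object $\Bcyc(\cC):=\pi_!T_\cC$, so that
\[
\Bcyc_n(\cC)\simeq\colim_{(x_0,\ldots,x_n)\in X^{n+1}}\cC(x_0,x_1)\boxtimes\cdots\boxtimes\cC(x_n,x_0)~.
\]
The \bit{factorization homology} of $\cC$ over the circle is
\[
\int_{\Sone}\cC~:=~(q\pi)_!T_\cC~\simeq~q_!\Bcyc(\cC)~\in~\Mod_\TT(\cV)~.
\]

This is a functor of $\cC$. Indeed, by Notation~\ref{not.bar}, the assignment $\cC\mapsto T_\cC$ is a map from $\fCat(\cV)$ to the cartesian fibration over $\Spaces$ with fibers $\Fun(\Lambda_X^\op,\cV)$. The latter is also cocartesian, because its restriction functors have left adjoints, and $\pi_!$ is its pushforward to the terminal space.
\end{construction}

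\subsection{Agreement with the original definition}
\label{sec.agreement}

\begin{prop}
\label{prop.agreement}
The $\TT$-module of Construction~\ref{con.main} is canonically equivalent to the one defined in \cite[\S 3.2]{AFMR}.
\end{prop}

\begin{proof}
We restate that definition by means of Recollection~\ref{rec.dictionary}, under which the category denoted $\cD_{|\Fin_*}$ there is $\cQ^\op$. Given a simplicial $\infty$-category $\mathcal{Y}$, right Kan extend it to $\Quiv^\op$, restrict to $\cQ^\op$, and write $R\mathcal{Y}\to\cQ^\op$ for the unstraightening. Over $\Delta^\op$ this recovers $\mathcal{Y}$, since $\Delta\subset\Quiv$ is full. Also $R\,\cd(X)\simeq\cQ_X^\op$, since $\cd(X)$ is itself right Kan extended from $[0]$.

In \cite[\S 2.2]{AFMR}, the functor $\cC$ is factored as
\[
\Delta_X^\op\xrightarrow{~\eta~}\Free(X)\xrightarrow{~\cC^\dagger~}\BV:=\Delta^\op\times_{\Fin_*}\cV^\otimes~.
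\]
Here $\Free(X)$ is a category-object whose morphisms are strings of points of $X$, the functor $\eta$ includes the two-point strings, and $\cC^\dagger$ preserves all cocartesian morphisms. One then forms
\[
F\colon\cQ_X^\op\xrightarrow{~a~}R\,\Free(X)\xrightarrow{~R\cC^\dagger~}R\,\BV\xrightarrow{~c~}\cV^\otimes~.
\]
The functor $a$ includes the full subcategory on which every edge is labeled by a two-point string. The functor $c$, from \cite[\S 3.1]{AFMR}, is a map of cocartesian fibrations over $E$ that extends the projection $\BV\to\cV^\otimes$. The $\TT$-module is defined as the left Kan extension of $\boxtimes\circ F_{|\Lambda_X^\op}$ along $q\pi$.

Over $\Delta^\op$, the functor $F$ is $\cC^\dagger\eta\simeq\cC$. Moreover $F$ is edgewise: the image of $a$ is stable under restriction to an edge, and the other two functors preserve all cocartesian morphisms. So $F\simeq\overline{\cC}$ by Proposition~\ref{prop.extension}.
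\end{proof}

Construction~\ref{con.main} and Proposition~\ref{prop.agreement} prove Theorem~\ref{main}(1).

\subsection{Changing the space of objects}
\label{sec.objects}

\begin{lemma}
\label{lem.final}
If $f\colon Y\to X$ is surjective on $\pi_0$, then $\Delta_Y^\op\to\Delta_X^\op$ is final.
\end{lemma}

\begin{proof}
By Quillen's Theorem~A \cite[Theorem 4.1.3.1]{HTT}, we must show that $\Delta_Y\times_{\Delta_X}(\Delta_X)_{/x}$ is weakly contractible for each object $x=([n],x_0,\ldots,x_n)$ of $\Delta_X$. This $\infty$-category is the right fibration over $\Delta$ classified by the simplicial space $\cd(Y)\times_{\cd(X)}\Delta^n$. So we must show that this simplicial space has contractible realization.

Represent $f$ by a Kan fibration, and let $Y_j$ be its fiber over $x_j$. Then our simplicial space is represented by the bisimplicial set
\[
([m],[k])\longmapsto\coprod_{0\leq j_0\leq\cdots\leq j_m\leq n}(Y_{j_0})_k\times\cdots\times(Y_{j_m})_k~.
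\]
For fixed $k$, this is the nerve of the set $\coprod_j(Y_j)_k$, preordered by the index $j$. Any element of the nonempty set $(Y_0)_k$ is an initial object, so the nerve is weakly contractible. Realizing first in $m$ and then in $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Equivalences of $\TT$-modules are detected on underlying objects. Recall that $\Lambda_X$ pulls back along $\chi$ to $\Delta_X$. So by Recollection~\ref{rec.cyclic}, the underlying object of $\int_{\Sone}\cC$ is
\[
\colim\bigl(\Delta_X^\op\longrightarrow\Lambda_X^\op\xrightarrow{~T_\cC~}\cV\bigr)~.
\]
Let $(Y,\cB)\to(X,\cC)$ be fully faithful and surjective. Then $\cB\simeq f^*\cC$, and so $T_\cB\simeq f^*T_\cC$. The map $\int_{\Sone}\cB\to\int_{\Sone}\cC$ is therefore the map of colimits induced by $\Delta_Y^\op\to\Delta_X^\op$. It is an equivalence by Lemma~\ref{lem.final}.
\end{proof}

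\subsection{Spectral categories}
\label{sec.spectral}

Let $\sM$ be an ordinary symmetric monoidal category with small coproducts. An $\sM$-enriched category $\sC$ with set of objects $S$ is the same as an object of $\Alg(\Delta_S,\sM)$. Its classical cyclic bar construction is
\[
\Bcyc_n(\sC)=\coprod_{(x_0,\ldots,x_n)\in S^{n+1}}\sC(x_0,x_1)\otimes\cdots\otimes\sC(x_n,x_0)~,
\]
where the faces compose, the degeneracies insert identities, and the cyclic operator rotates the factors.

\begin{lemma}
\label{lem.strict}
Let $\gamma\colon\sM\to\cV$ be a symmetric monoidal functor that preserves small coproducts. Then there is a canonical equivalence $\Bcyc(\gamma\sC)\simeq\gamma\Bcyc(\sC)$ of cyclic objects of $\cV$.
\end{lemma}

\begin{proof}
Define a functor of ordinary categories $\cQ_S^\op\to\sM^\otimes$ as follows. A labeled quiver goes to the tuple of hom-objects along its edges. A simple functor $f\colon\Gamma'\to\Gamma$ goes to the morphism whose component at $e'$ is composition along the walk $f(e')$, which is the unit map if that walk is empty. This is a functor because $\sC$ is associative and unital. It is edgewise and extends $\sC$, so it is $\overline{\sC}$ by Proposition~\ref{prop.extension}. Consequently $\pi_!T_\sC$ is the classical cyclic bar construction.

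By Notation~\ref{not.bar}, we have $T_{\gamma\sC}\simeq\gamma T_\sC$. The canonical map $\pi_!(\gamma T_\sC)\to\gamma(\pi_!T_\sC)$ is an equivalence, because the fibers of $\pi$ are sets and $\gamma$ preserves coproducts.
\end{proof}

Now take symmetric or orthogonal spectra with the stable model structure, and let $\sM$ be the full subcategory of cofibrant objects. It contains the sphere spectrum and is closed under smash products and coproducts. The localization $\gamma\colon\sM\to\Sp$ is symmetric monoidal \cite[\S 4.1.7]{HA}. It preserves coproducts, since a coproduct of cofibrant objects is a homotopy coproduct.

A \bit{spectral category} $\sC$ is a category enriched in this model category. Its cofibrant replacement $\widetilde{\sC}$ has cofibrant hom-spectra \cite[Proposition 6.3]{SS}, so it is enriched in $\sM$. By definition, $\THH(\sC)$ is the geometric realization in $\Sp$ of the cyclic bar construction of $\widetilde{\sC}$, with its standard circle action:
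\[
\THH(\sC):=q_!\,\gamma\Bcyc(\widetilde{\sC})~.
\]
We say that $\cC\in\fCat(\Sp)$ is \bit{presented by} $\sC$ if we are given an equivalence between the completions of $\cC$ and $\gamma\widetilde{\sC}$. For complete $\cC$, this is the notion of presentation in \cite{Haugseng}.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
By Recollection~\ref{rec.completion}, we have fully faithful and surjective functors $\cC\to\widehat{\cC}\leftarrow\gamma\widetilde{\sC}$. Part (2) and Lemma~\ref{lem.strict} now give equivalences in $\Mod_\TT(\Sp)$:
\[
\int_{\Sone}\cC
\xrightarrow{~\sim~}
\int_{\Sone}\widehat{\cC}
\xleftarrow{~\sim~}
\int_{\Sone}\gamma\widetilde{\sC}
~\simeq~
q_!\Bcyc(\gamma\widetilde{\sC})
~\simeq~
q_!\,\gamma\Bcyc(\widetilde{\sC})
~=~
\THH(\sC)~.
\qedhere
\]
\end{proof}

\begin{remark}
One may instead realize $\Bcyc(\widetilde{\sC})$ at the point-set level, as an orthogonal spectrum with a strict $\TT$-action. The unit maps of $\widetilde{\sC}$ are cofibrations \cite[Proposition 6.3]{SS}, so the pushout-product axiom shows that the underlying simplicial spectrum is Reedy cofibrant, and in particular proper. For proper cyclic spectra, the point-set realization represents the $\TT$-module of Recollection~\ref{rec.cyclic} \cite[Appendix B]{NS}. So Theorem~\ref{main}(3) holds for this model of $\THH(\sC)$ too.
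\end{remark}

\end{document}
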